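\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Fluid networks with a Weibull-type random input:\\ exact asymptotics with several big jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary buffer content of a stable fluid network with any number of nodes, arbitrary routing and renewal batch arrivals. Batch sizes have Weibull-type tails $e^{-ax^\beta}$, $0<\beta<1$. A buffer may then be filled by several big batches that arrive at other nodes. We show that an overflow follows one of finitely many scenarios, which solve a concave programme. For $\beta<1/2$, we find the exact tail asymptotics in arbitrary directions, with no non-degeneracy condition. This result needs no monotonicity and also covers Max-Weight scheduling. For $\beta\ge 1/2$, the same formula is in general false. By a change of measure we find the correct one, which contains a finite Cram\'er-type series, for each node of the fluid network and all release rates outside finitely many hyperplanes. For two nodes we give explicit formulae, with or without strong stability.
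\end{abstract}

\section{Introduction}

In a single queue with subexponential input, a large stationary workload is caused by one big batch, and its tail is known exactly. The buffer content of a network is a reflecting process with many boundary faces, and it is much less understood. The light-tailed theory is surveyed in \cite{M}. With heavy tails, exact stationary results mainly concern characteristics of the whole network, such as the time needed to empty it \cite{BF,BFL} or its busy period \cite{FMY}, and models with two nodes \cite{LM,FM}. In particular, Foss and Miyazawa \cite{FM} treated a two-node fluid network under a \emph{strong stability} condition, which says that neither node can overload the other. There a single big jump is again responsible.

This leaves the question of what happens when nodes do overload each other. A buffer can then be filled from upstream, and several upstream nodes may have to be busy together. If the tails are of Weibull type, the number of big batches and their sizes both affect the exponential order of the overflow probability. Ordinary fluctuations of the input may matter too. Our aim is to find the exact asymptotics in this situation, for any number of nodes.

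We proceed in two stages. First we compare the network with a fluid model that receives only the big batches. There are finitely many cheapest ways, or \emph{scenarios}, for this model to overflow. A scenario $\omega$ with $n$ batches of types $j_1,\dots,j_n$ and sizes $y_1^*x,\dots,y^*_nx$ contributes
\[
G_\omega(x)=C_\omega\, x^{n-\beta m_\omega}\prod_{l=1}^n\ol F_{j_l}(y_l^*x),
\]
where $\ol F_j$ is the batch-size tail, and the constant $C_\omega$ and the integer $m_\omega$ come from the volume of a polyhedral set. The sum of these terms is the exact asymptotics for $\beta<1/2$, and it gives the logarithmic asymptotics for all $\beta<1$ (Theorem \ref{thr:main}). For the content $Z_i$ of one node, the scenarios solve an explicit concave programme (Theorem \ref{thr:prog}). In the second stage we tilt the small batches. For every $\beta\in(0,1)$ and all release rates outside finitely many hyperplanes, we obtain
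\[
\PP(Z_i>x)\sim\sum_\omega G_\omega(x)\exp\Big(\sum_{2\le p\le 1/(1-\beta)}\kappa_{\omega,p}\,x^{1-p(1-\beta)}\Big),
\]
with coefficients computed from the cumulants of the input (Theorem \ref{thr:all}). Corollary \ref{cor:two} evaluates the asymptotics for the model of \cite{FM} without strong stability.

The closest earlier work is by Bazhba, Rhee and Zwart \cite{BRZ}. Using the sample-path large deviations of \cite{BBRZ}, they obtained logarithmic asymptotics for fluid networks with Weibullian jumps over a finite time horizon. They conjectured that finitely many big jumps suffice and that the rate reduces to a finite-dimensional concave problem, and they verified this for a two-node tandem. Lemma \ref{lem:scen} and Theorem \ref{thr:prog} prove the steady-state form of that conjecture, and our main results pass from logarithmic to exact asymptotics. For regularly varying tails, several big jumps appear in \cite{ZBM}, for a single buffer, and in \cite{CBRZ}, for networks over a finite horizon. The threshold $\beta=1/2$ is known from one-dimensional problems \cite{AKS,FK,JMZ}. Truncation followed by tilting, and the resulting series, go back to the work of Nagaev on sums of independent variables \cite{N,BB}; see \cite{DS} for busy periods. The sensitivity bound that we use for Max-Weight is from \cite{STG}.

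Section \ref{sect:model} describes the networks. Sections \ref{sect:tools} and \ref{sect:bounds} develop the big-jump approach, and Section \ref{sect:tilt} the change of measure. The Appendix contains the analysis of the fluid model and some random walk estimates.

\section{Networks with Weibull-type input}\label{sect:model}

The $n$th batch arrives $\tau_n$ time units after the previous one. It has a type $K_n\in\{1,\dots,q\}$ and a size $J_n\ge0$. The sequences $\{\tau_n\}$ and $\{(K_n,J_n)\}$ are i.i.d.\ and mutually independent, $\EE\tau=1$, and $\EE e^{s\tau}<\infty$ for some $s>0$. Independent compound Poisson inputs are a special case. Put $F_j(dy)=\PP(K=j,J\in dy)$ and $\ol F_j(y)=\PP(K=j,J>y)$. We assume throughout that, for some $\beta\in(0,1)$,
\begin{itemize}
\item[(A1)] each type $j$ is either \emph{heavy}, meaning that $\ol F_j(y)\sim\chi_j(y)e^{-a_jy^\beta}$ with $a_j>0$ and $\chi_j$ regularly varying of any real index, or \emph{light}, meaning that $\ol F_j(y)=o(e^{-Cy^\beta})$ for every $C$.
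\end{itemize}
A batch of type $j$ and size $y$ adds $yv_j$ to the buffers, where $v_j\in\RR^d_+$ is fixed. Let $\Lambda(t)$ be the cumulative input and $\alpha=\EE(Jv_K)$.

In a \emph{fluid network}, node $i$ releases fluid at rate $\mu_i$ and sends a fraction $p_{ik}$ of it to node $k$. The matrix $P=(p_{ik})$ is substochastic, with zero diagonal and spectral radius less than one. With $R=I-P^{\top}$, the content satisfies
\[
Z(t)=Z(0)+\Lambda(t)-R\mu t+RY(t)\ge0,
\]
where $Y_i$ is nondecreasing and increases only when $Z_i=0$. When $Y_i$ increases we say that node $i$ is \emph{pushed}. The map from $Z(0)+\Lambda(t)-R\mu t$ to $Z$ is Lipschitz in the uniform norm, with a constant independent of the horizon (\cite{HR}, \cite[Section 14.2]{W}). Put $\Delta=R\mu-\alpha$. We assume stability, that is, $R^{-1}\Delta>0$. Strong stability would be $\Delta>0$.

Our first theorem holds in a wider class. Suppose that between arrivals the content follows any continuous semiflow on $\RR_+^d$ with bounded speed. Let $Z_n$ be the content just after the $n$th arrival, and put $\xi_n=(J_ne_{K_n},\tau_n)\in\RR^{q+1}$, where $e_j$ is a unit vector. Piecewise linear maps are always continuous with finitely many pieces, and homogeneous means positively homogeneous of degree one.
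\begin{itemize}
\item[(A2)] There are a semiflow $\varphi_t$ on $\RR_+^d$, called the \emph{fluid model}, and a constant $L$ such that:
\begin{itemize}
\item[(a)] $(z,t)\mapsto\varphi_t(z)$ is piecewise linear and homogeneous, and $\varphi_t(z)=0$ for $t\ge L|z|$;
\item[(b)] every composition of maps $\varphi_t$ and shifts $z\mapsto z+yv_j$ is $L$-Lipschitz;
\item[(c)] for every initial state and every input sequence,
\[
|Z_n-\varphi_n(Z_0)|\le L\Big(1+\max_{k\le n}\Big|\sum_{l=1}^k(\xi_l-\EE\xi)\Big|\Big).
\]
\end{itemize}
\end{itemize}

An example without monotonicity is \emph{Max-Weight} scheduling. Let $\mathcal M\subset\RR^d_+$ be a finite set of service vectors that is closed under setting a coordinate to zero and serves every node. Between arrivals, $Z'\in-\partial\Psi(Z)$, where $\Psi(z)=\max_{\mu\in\mathcal M}\mu\cdot z$. Stability means that $(1+\eps)\alpha$ lies in the convex hull of $\mathcal M$ for some $\eps>0$.

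\begin{lemma}
Stable fluid networks and stable Max-Weight systems satisfy (A2).
\end{lemma}
\begin{proof}
For a fluid network, Lemma \ref{lem:shot}(a) gives $\varphi_t(z)=\pi(z-\Delta t)$, where $\pi$ is piecewise linear and homogeneous, and $\pi(w)=0$ if $R^{-1}w\le0$. This is (a). Properties (b) and (c) follow from the Lipschitz property of reflection, once each inter-arrival time is rescaled to unit length.

For Max-Weight, let $\varphi$ solve $z'\in\alpha-\partial\Psi(z)$. This flow preserves the orthant and is non-expansive in the Euclidean norm, which gives (b). By stability, the norm decreases at a rate bounded away from zero until it vanishes. We use two facts from \cite{STG} on subgradient flows of convex piecewise linear functions. First, the velocity is the admissible one of least norm, and each trajectory consists of a bounded number of line segments. This gives (a). Second, a cumulative perturbation $U$ moves a trajectory by at most a constant times $\sup|U|$. Taking $U(t)=\Lambda(t)-\alpha t$ gives (c).
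\end{proof}

The chain $\{Z_n\}$ is Feller, and it is tight by Lemma \ref{lem:tail} below. Let $Z$ have a stationary distribution of this chain. We study $\PP(f(Z)>x)$ as $x\to\infty$, where $f$ is piecewise linear and homogeneous. Linear $f$ give the directional tails, and minima of linear functions give joint tails. The letters $C$ and $c$ denote positive constants, $|\cdot|$ is the maximum norm, and
\[
\theta=x^{\beta-1}.
\]

\section{Big-jump approach: Basic tools}\label{sect:tools}

In this section and the next we assume (A1) and (A2).

A \emph{configuration} consists of a word $j=(j_1,\dots,j_n)$ of heavy types, sizes $y\in(0,\infty)^n$ and gaps $T\in\RR_+^n$. The fluid model starts empty, receives these batches in turn, and runs for time $T_l$ after the $l$th one. Suppressing the word, we put
\[
z_0=0,\quad z_l=\varphi_{T_l}(z_{l-1}+y_lv_{j_l}),\qquad g(y,T)=f(z_n),\qquad I(y)=\sum_{l=1}^n a_{j_l}y_l^\beta .
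\]
Let $\kappa$ be the infimum of $I(y)$ over all configurations with $g(y,T)\ge1$. Since $|g|\le C\sum y_l$, we have $\kappa>0$. We assume that $\kappa<\infty$, that is, that heavy batches can make $f$ positive in the fluid model. This is so if, for instance, $f(v_j)>0$ for some heavy $j$.

A \emph{scenario} is a pair $\omega=(j,y^*)$ such that $I(y^*)=\kappa$ and the set $\cT_\omega=\{T:g(y^*,T)\ge1\}$ is not empty. We write $\gamma=\nabla I(y^*)$ and
\[
Q(y,T)=I(y)+2\kappa\,(1-g(y,T))^+ .
\]

\begin{lemma}\label{lem:scen}
(a) The set of scenarios is finite and non-empty, and each $\cT_\omega$ is compact. We have $Q\ge\kappa$, with equality exactly when $(j,y)$ is a scenario $\omega$ and $T\in\cT_\omega$.

(b) If $y$ is close to $y^*$ and $g(y,T)\ge1$, then $|T|\le C$ and $\gamma\cdot(y-y^*)\ge c|y-y^*|$.
\end{lemma}
\begin{proof}
By homogeneity, $I\ge\kappa(g^+)^\beta$. Hence $Q>\kappa$ when $g\neq1$, and $\inf Q=\kappa$. By (A2b), deleting a batch of size $y_l$ changes $g$ by at most $Cy_l$, while it saves $a_{j_l}y_l^\beta$. So there is $\delta_0>0$ such that deleting any batch smaller than $\delta_0$ strictly decreases $Q$. If all sizes are at least $\delta_0$ and $I\le\kappa+1$, then $n$ and the sizes are bounded. The fluid model is then empty at the end of any long enough gap, and the batches before that gap can be deleted. Thus $Q$ attains its minimum, and its minimisers form a compact set. The same deletion shows that $|T|\le C$ in (b), since otherwise we would obtain $g\ge1$ at a cost below $\kappa$.

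For a fixed word, the set of $y$ with $g(y,T)\ge1$ for some $T$ is a finite union of closed polyhedra. Near $y^*$ it coincides with a closed cone with apex $y^*$. If $u\ne0$ is a direction of this cone and $\gamma\cdot u\le0$, strict concavity gives $I(y^*+\eps u)<\kappa$, which is impossible. This proves (b). It also shows that scenarios are isolated, so there are finitely many.
\end{proof}

For a scenario $\omega$ and small $u\in\RR^n$, let
\[
V(u)=\mathrm{Leb}\{T\in\RR_+^n: g(y^*+u,T)>1\}.
\]
This is the volume of a section of a finite union of polyhedra. So, near $0$, it is a polynomial on each of the open cones cut out by finitely many hyperplanes. These polynomials do not all vanish, because $g$ is continuous and $g(sy^*,sT)=s$ for $T\in\cT_\omega$. Let $m_\omega$ be the least degree of a nonzero term in them, and put $V^0(u)=\lim_{s\downarrow0}s^{-m_\omega}V(su)$. The bound $V(u)\le C|u|^{m_\omega}$ extends to the hyperplanes, since $V$ is lower semicontinuous. Define
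\begin{equation}\label{eqn:G}
C_\omega=\int_{\RR^n}V^0(u)\prod_{l=1}^n\gamma_le^{-\gamma_lu_l}\,du,\qquad
G_\omega(x)=C_\omega x^{n-\beta m_\omega}\prod_{l=1}^n\ol F_{j_l}(y^*_lx),
\end{equation}
and $G=\sum_\omega G_\omega$. By Lemma \ref{lem:scen}(b), $0<C_\omega<\infty$. Note that $G_\omega(x)=e^{-(\kappa+o(1))x^\beta}$. For $|h|\le x/2$, the ratio $G_\omega(x+h)/G_\omega(x)$ lies between $ce^{-C\theta|h|}$ and $Ce^{C\theta|h|}$, and it tends to one if $\theta h\to0$.

From now on $N=\lceil Hx\rceil$, where $H$ is a large constant.

\begin{lemma}\label{lem:lap}
Fix a small $\eps>0$, and let
\[
\nu_\omega(x')=\int_{|y-xy^*|\le\eps x}\mathrm{Leb}\{T\in[0,N]^n:g(y,T)>x'\}\prod_{l}F_{j_l}(dy_l).
\]
There are $\eps'>0$ and $C$, independent of $H$, such that $\nu_\omega(x')\sim G_\omega(x')$ uniformly in $|x'-x|\le\eps'x$. Moreover, $\nu_\omega(x-h)\le CG_\omega(x)e^{C\theta h}$ for all $h\ge0$ and all large $x$.
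\end{lemma}
\begin{proof}
Let $x'=x$ and substitute $y=xy^*+u/\theta$. The Lebesgue measure in the integrand equals $x^nV(x^{-\beta}u)$. By (A1), the measure $\prod_l F_{j_l}(dy_l)/\ol F_{j_l}(xy_l^*)$ converges on boxes in $u$ to $\prod_l\gamma_le^{-\gamma_lu_l}du$. It gives mass at most $Ce^{-\gamma\cdot u+C\eps|u|}$ to the unit cube at $u$. The function $x^{\beta m_\omega}V(x^{-\beta}u)$ converges to $V^0(u)$ locally uniformly off the hyperplanes. It is at most $C|u|^{m_\omega}$, and it vanishes unless $\gamma\cdot u\ge c|u|$. Dominated convergence gives $\nu_\omega(x)\sim G_\omega(x)$.

The limit does not depend on $\eps$, so the claim for $x'$ follows by enclosing the domain of integration between two domains centred at $x'y^*$. This also gives the inequality for $h\le\eps'x$. For larger $h$, use $\nu_\omega\le e^{-(\kappa-C\eps)x^\beta}$.
\end{proof}

\begin{lemma}\label{lem:tail}
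We have $\PP(|Z|>x)\le Ce^{-cx^\beta}$. The same bound holds, uniformly in time, for the chain started empty.
\end{lemma}
\begin{proof}
Let $n=\lceil2Lx\rceil$. If $|Z_{-n}|\le2x$, then $\varphi_n(Z_{-n})=0$. By (A2c) and Lemma \ref{lem:rw}(a),
\[
\PP(|Z_0|>x)\le Ce^{-cx^\beta}+\PP(|Z_{-n}|>2x).
\]
Now iterate. For the chain started empty, the iteration stops when it reaches the initial time.
\end{proof}

Consider the stationary chain at the steps $-N<l\le0$, and call a batch \emph{big} if its size exceeds $\delta x$. We generate the input as follows. Take i.i.d.\ vectors $\xi'_l$ with the law of $\xi$ given $J\le\delta x$. Independently, choose the steps with big batches and the types and sizes of these batches. At those steps, put the big batch in place of the batch of $\xi'_l$. The big batches and the numbers of steps after each of them form a random configuration $(j,y,T)$. It is independent of
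\[
W_t=\sum_{-t<l\le0}(\xi_l'-\EE\xi),\qquad M=\max_{t\le N}|W_t| .
\]
By Lemma \ref{lem:tail}, we can fix $C_0$ with $\PP(|Z|>C_0x)\le e^{-(\kappa+2)x^\beta}$ for large $x$.

\begin{lemma}\label{lem:loc}
Fix $\delta$ small enough, and then $H$ large enough.

(a) Suppose that $|Z_{-N}|\le C_0x$, that all $n$ big batches are of heavy types, and that $I(y)\le(\kappa+1)x^\beta$. Then $|f(Z_0)-g(y,T)|\le C(n+1)(1+M)$, where $C$ does not depend on $\delta$ or $H$.

(b) For every $\eps>0$ there is $\eta>0$ with the following property for large $x$. Outside an event of probability at most $e^{-(\kappa+\eta)x^\beta}$, the event $\{f(Z_0)>x\}$ implies that the hypotheses of (a) hold, that $M\le\eps x$, and that for some scenario $\omega$ the big batches have the word of $\omega$ and $(y,T)/x$ is within $\eps$ of $\{y^*\}\times\cT_\omega$.
\end{lemma}
\begin{proof}
The big batches cut the $N$ steps into $n+1$ blocks. Let $M_l$ be the maximal norm of the partial sums of $\xi'-\EE\xi$ in block $l$. Apply (A2c) in each block, and carry the error to time $0$ by (A2b). We find that $f(Z_0)$ is within
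\[
D=C\sum_{l=0}^n(1+M_l)
\]
of the value of $f$ for the fluid model that starts from $Z_{-N}$ and receives the big batches.

Under the hypotheses of (a), this fluid model stays below $Cx$, and $n\le C\delta^{-\beta}$. If $H$ is large, some block is so long that both this model and the one started from $0$ are empty at its end. Hence $|f(Z_0)-g(y,T)|\le D$. Since $M_l\le2M$, part (a) follows.

Given the big batches, the $M_l$ are independent. For small $\delta$, Lemma \ref{lem:rw}(c) bounds the conditional expectation of $e^{4\kappa\theta D}$ by $C^{n+1}e^{C\theta^2N}$. Put $a_j=0$ for light types. For $0<s<1$, the quantity $\EE(e^{sa_KJ^\beta};J>\delta x)$ decays faster than any power of $x$. Therefore
\[
\EE e^{s(I(y)+4\kappa\theta D)}\le Ce^{C\theta^2N}\big(1+C\,\EE(e^{sa_KJ^\beta};J>\delta x)\big)^N=e^{o(x^\beta)}.
\]
Let $\eta<1/2$ and take $s$ close to one. Outside an event of probability $e^{-(\kappa+\eta)x^\beta}$, we then have $I(y)+4\kappa\theta D\le(\kappa+2\eta)x^\beta$, no big batch is of a light type, and $|Z_{-N}|\le C_0x$. If also $f(Z_0)>x$, then $g(y,T)>x-D$, and so
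\[
\kappa\le Q(y/x,T/x)\le\kappa+2\eta-2\kappa D/x .
\]
Thus $M\le CD\le C\eta x$. The configurations with sizes at least $\delta$, cost at most $\kappa+1$ and gaps at most $H+1$ form a compact set. So Lemma \ref{lem:scen}(a) gives the last claim when $\eta$ is small.
\end{proof}

\section{Big-jump approach: Bounds and tail asymptotics}\label{sect:bounds}

\begin{theorem}\label{thr:main}
Assume (A1), (A2) and $\kappa<\infty$, and let $G=\sum_\omega G_\omega$ be given by \eqref{eqn:G}.

(a) If $\beta<1/2$, then $\PP(f(Z)>x)\sim G(x)$.

(b) If $\beta\ge1/2$, then for large $x$,
\[
c\,G(x)e^{-Cx^{\beta-1/2}}\le\PP(f(Z)>x)\le C\,G(x)e^{Cx^{2\beta-1}}.
\]
In particular, $\log\PP(f(Z)>x)\sim-\kappa x^\beta$ for all $\beta\in(0,1)$, and the tail is weakly equivalent to $G$ for $\beta=1/2$.
\end{theorem}
\begin{proof}
Given types and sizes $dy$ of big batches at $n$ given steps, with no other big batch, have probability $(1+o(1))\prod_lF_{j_l}(dy_l)$. The sum over integer gaps can be replaced by an integral, since this changes $g$ by $O(1)$. Scenarios have boundedly many batches, so Lemma \ref{lem:loc} gives
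\[
\PP(f(Z)>x)\le\sum_\omega\EE\,\nu_\omega\big(x-C(1+M)\big)+o(G(x)).
\]
By Lemma \ref{lem:lap}, the ratio $\nu_\omega(x-C(1+M))/G_\omega(x)$ is at most $Ce^{C\theta M}$, with $C$ independent of $\delta$. For small $\delta$, Lemma \ref{lem:rw}(c) bounds its second moment by $Ce^{C\theta^2N}$. This is the upper bound in (b). If $\beta<1/2$, then $\theta^2N\to0$ and $\theta M\to0$ in probability. The ratio then tends to one in probability and is bounded in $L^2$, which gives the upper bound in (a).

For the lower bounds, the event $\{|Z_{-N}|\le C_0x,\ M\le s\sqrt x\}$ is independent of the big batches and has probability at least $1-C/s^2-o(1)$. By Lemmas \ref{lem:loc}(a) and \ref{lem:lap},
\[
\PP(f(Z)>x)\ge(1-C/s^2-o(1))\,G(x+Cs\sqrt x).
\]
A fixed large $s$ gives (b). If $\beta<1/2$, then $\theta\sqrt x\to0$, and we let $s\to\infty$.
\end{proof}

\begin{remark}
The stationary content at an arbitrary time differs from $Z$ by at most $C\tau^*$, where the age $\tau^*$ of the renewal process is independent of $Z$ and has an exponential moment. A shift of $x$ by $h\le x/2$ changes our asymptotic expressions by a factor at most $Ce^{C\theta h}$, and by $1+o(1)$ for fixed $h$. So all our results also hold for the time-stationary content.
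\end{remark}

For a single node of a fluid network, the scenarios can be listed. Fix a node $i$. For a set $E$ of nodes with $i\notin E$, define a row vector $h_E\ge0$ that equals $1$ at $i$, equals $-R_{iE}R_{EE}^{-1}$ on $E$, and vanishes elsewhere. For $k\in E$, the entry $h_E(k)$ is the fraction of the output of $k$ that reaches $i$ without leaving $E$.

\begin{theorem}\label{thr:prog}
Consider a stable fluid network with $v_j=e_j$, $j=1,\dots,d$, and let $f(z)=z_i$. Then
\begin{equation}\label{eqn:prog}
\kappa=\min\Big\{\sum_ja_jy_j^\beta:\ y\ge0,\ t\ge0,\ h_E\cdot(y-\Delta t)\ge1\text{ for all }E\not\ni i\Big\},
\end{equation}
where $y$ is supported on the nodes with heavy input. A scenario consists of one batch of size $y^*_j$ at each node $j$ in the support of a minimiser $y^*$, taken in any order.
\end{theorem}

The proof is in Appendix \ref{app:fluid}.

\begin{remark}
Let nodes $1,\dots,d-1$ have identical heavy inputs and release rates, and let them send all their output to node $d$. Suppose that node $d$ has no external input, and put $\varrho=(\mu_d-\sum_j\alpha_j)/\Delta_1$. For $i=d$, the constraints in \eqref{eqn:prog} read $\sum_j\min(y_j,\Delta_1t)\ge1+\varrho\Delta_1t$. The vertices give
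\[
\kappa=a_1\min_{\varrho<n<d}\ n(n-\varrho)^{-\beta}.
\]
For large $d$ the number of big batches is therefore about $\varrho/(1-\beta)$. This can be far more than the least number able to overload node $d$.
\end{remark}

\section{Change-of-measure approach}\label{sect:tilt}

Throughout this section we consider a stable fluid network with $v_j=e_j$, and assume (A1), $\kappa<\infty$ and
\begin{itemize}
\item[(A3)] for every non-empty set $E$ of nodes, no coordinate of $R_{EE}^{-1}\Delta_E$ vanishes.
\end{itemize}
This says that no node is exactly critically loaded when some set of nodes is kept busy. Let $X=Je_K-\tau R\mu$ be the net input in one step, so that $\EE X=-\Delta$. With the map $\pi$ of Appendix \ref{app:fluid}, we extend $g$ to arbitrary net inputs $w_1,\dots,w_n\in\RR^d$ in the gaps:
\[
\tilde g(y,w)=f(z_n),\qquad z_0=0,\quad z_l=\pi(z_{l-1}+y_le_{j_l}+w_l).
\]
Then $g(y,T)=\tilde g(y,w)$ for $w_l=-\Delta T_l$.

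We use two properties of a scenario $\omega$. The first says that $k$ of its batches must arrive together, while the others have some freedom. The second says that noise acts only through its total.
\begin{itemize}
\item[(T1)] There are $k\in\{1,\dots,n\}$, $t^*\ge0$ and a compact convex set $\cD\subset\RR_+^{n-k}$, containing $0$ and with non-empty interior, such that $T\in\cT_\omega$ if and only if
\[
T_1=\dots=T_{k-1}=0,\qquad (T_k,\dots,T_{n-1})\in\cD,\qquad T_k+\dots+T_n=t^*.
\]
\end{itemize}
For $k=n$, the set $\cD$ is a point and has volume one. Write $T^\circ=(T_1,\dots,T_{k-1})$, $t=T_k+\dots+T_n$ and $\hat g(y,T^\circ,t)=g(y,(T^\circ,0,\dots,0,t))$.
\begin{itemize}
\item[(T2)] If $t^*>0$, there are linear maps $A:\RR^d\to\RR^n$ and $b:\RR^d\to\RR$ as follows. Let $(y,T)$ be close to $\{y^*\}\times\cT_\omega$. Let $w_l=-\Delta T_l$ for $l<k$, and $w_l=-\Delta T_l+s_l$ for $l\ge k$, with $|s_l|$ at most a small multiple of $T_l$. Then, with $s=s_k+\dots+s_n$,
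\[
\tilde g(y,w)\le\hat g(y+As,T^\circ,t+bs).
\]
Equality holds near each point with $y=y^*$, $T\in\cT_\omega$, all $s_l=0$, and $(T_k,\dots,T_{n-1})$ in the interior of $\cD$.
\end{itemize}
If $t^*=0$, we put $A=0$ and $b=0$.

Fix an integer $p_0\ge1/(1-\beta)$, and let $\psi(\lambda)$ be the Taylor polynomial of degree $p_0$ of the formal series $\log\EE e^{\lambda\cdot(X+\Delta)}$. By the implicit function theorem, the equations
\begin{equation}\label{eqn:saddle}
\lambda=\theta A^{\top}\nabla I(y^*-A\sigma)-\psi(\lambda)b,\qquad \sigma=(t^*-b\sigma)\nabla\psi(\lambda)
\end{equation}
have a unique analytic solution $\lambda(\theta),\sigma(\theta)\in\RR^d$ that vanishes at $\theta=0$. Define coefficients $\kappa_{\omega,p}$ by
\[
\cE(\theta):=\theta I(y^*-A\sigma)+\lambda\cdot\sigma-(t^*-b\sigma)\psi(\lambda)=\kappa\theta-\sum_{p\ge2}\kappa_{\omega,p}\theta^p,
\]
and put
\begin{equation}\label{eqn:Theta}
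\Theta_\omega(x)=\sum_{2\le p\le1/(1-\beta)}\kappa_{\omega,p}\,x^{1-p(1-\beta)}.
\end{equation}
Then $x\cE(\theta)=\kappa x^\beta-\Theta_\omega(x)+o(1)$. The sum is empty for $\beta<1/2$, and it vanishes if $t^*=0$. The first coefficient is
\[
\kappa_{\omega,2}=\tfrac12t^*\,\mathrm{Var}(\gamma\cdot AX).
\]

\begin{lemma}\label{lem:tilt}
If every scenario satisfies (T1) and (T2), then
\[
\PP(f(Z)>x)\sim\sum_\omega G_\omega(x)e^{\Theta_\omega(x)}.
\]
\end{lemma}
\begin{proof}
Fix $\omega$, a small $\eps>0$, and then a much smaller $\eps_1>0$. Let $P_\omega$ be the probability that $f(Z_0)>x$ and the big batches, scaled by $x$, are within $\eps_1$ of $\{y^*\}\times\cT_\omega$. Since $\Theta_\omega=o(x^\beta)$, Lemma \ref{lem:loc}(b) reduces the claim to the asymptotics of $P_\omega$. It also lets us assume that $|Z_{-N}|\le C_0x$ and $M\le\eps_1x$.

\smallskip\noindent(\emph{1st Step: reduction to the total noise.})
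Let $X'_l$ be the net input built from $\xi_l'$, and let $S_t=\sum_{-t<l\le0}(X_l'+\Delta)$. This is a linear image of $W_t$. Put
\[
\rho_\eps=1+\max_{0\le t\le t'\le N}\big(|W_{t'}-W_t|-\eps(t'-t)\big).
\]
The walk $W$ is within $\rho_\eps$ of the $\eps$-Lipschitz path $\min_{t'}(W_{t'}+\eps|t-t'|)$, where the minimum is taken coordinatewise. Rescale the inter-arrival times to unit length and replace $W$ by this path. This changes the content by $O(\rho_\eps)$, and Lemma \ref{lem:shot}(b) applies between big batches. As $H$ is large, the modified network is empty just before the first big batch. Hence $f(Z_0)=\tilde g(y,w)+O(\rho_\eps)$, where
\[
w_l=-\Delta T_l+s_l,\qquad |s_l|\le C\eps T_l,\qquad s_k+\dots+s_n=S_t+O(\rho_\eps).
\]
Introduce the coordinates
\[
u=y+AS_t-xy^*,\qquad r=(T^\circ,r_0),\qquad r_0=t+bS_t-xt^*,
\]
and let $g_0(u,r)$ be the directional derivative of $\hat g$ at $(y^*,0,t^*)$. Dropping the $s_l$ with $l<k$, and also $s_n$ if $t^*=0$, changes $\tilde g$ by at most $C\eps|r|$. So (T2) gives
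\begin{equation}\label{eqn:red}
f(Z_0)-x\le g_0(u,r)+C(\rho_\eps+\eps|r|).
\end{equation}
If $(T_k,\dots,T_{n-1})/x$ stays in a compact subset of the interior of $\cD$ and $\eps$ is small, the reverse inequality holds with $-C$ in place of $C$.

By (T1) and Lemma \ref{lem:scen}, the point $(y^*,0,t^*)$ is an isolated minimiser of $I+2\kappa(1-\hat g)^+$. Since $I$ is concave, the directional derivative $\gamma\cdot u+2\kappa g_0(u,r)^-$ is positive in every admissible direction. It is therefore at least $c(|u|+|r|)$. For small $\eps$, the event $\{f(Z_0)>x\}$ thus implies
\begin{equation}\label{eqn:sharp}
\gamma\cdot u\ge c(|u|+|r|)-C\rho_\eps .
\end{equation}

\smallskip\noindent(\emph{2nd Step: tilting.})
Take $\lambda=\lambda(\theta)=O(\theta)$, and put $\psi_x(\lambda)=\log\EE e^{\lambda\cdot(X'+\Delta)}$. If $\delta$ is small, Lemma \ref{lem:rw}(c) and Taylor's formula give
\[
\psi_x(\lambda)=\psi(\lambda)+o(1/x),\qquad\nabla\psi_x(\lambda)=\nabla\psi(\lambda)+O(1/x).
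\]
Under $\tilde\PP$, let the $\xi_l'$ be i.i.d.\ with density $e^{\lambda\cdot(X'+\Delta)-\psi_x(\lambda)}$. Their mean moves by $O(\theta)$, and $\tilde\EE e^{c|\xi'|^\beta}$ stays bounded.

For each $t$ we change the law of the last $t$ steps to $\tilde\PP$. This produces the weight $e^{-\lambda\cdot S_t+t\psi_x(\lambda)}$. The older steps enter \eqref{eqn:red} only through $\rho_\eps$, which is at most the sum of the corresponding quantities for the two stretches. So we may replace $\rho_\eps$ by $\rho=\tilde\rho+\rho'$, where $\tilde\rho$ comes from a tilted walk of length $N$, and $\rho'$ from an independent untilted one. One probability space then serves for all $t$.

Put $\tilde M=\max_{t\le N}|S_t-t\nabla\psi_x(\lambda)|$. By Lemma \ref{lem:rw}(a,b), $\theta\rho\to0$ and $x^{\beta-2}\tilde M^2\to0$ in probability, for every $\eps$. The same bounds show that
\begin{equation}\label{eqn:ui}
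(1+\theta\rho)\exp\big(C\theta(\rho\wedge C\eps_1x)+Cx^{\beta-2}(\tilde M\wedge C\eps_1x)^2\big)
\end{equation}
is bounded in $L^2$ when $\eps_1$ is small. Indeed, for $z\le C\eps_1x$, both $\theta z$ and $x^{\beta-2}z^2$ are small multiples of $z^\beta$, and $x^{\beta-2}z^2=o(z^2/x)$.

Write $\zeta=S_t-x\sigma$. Then
\[
y=x(y^*-A\sigma)+u-A\zeta,\qquad t=x(t^*-b\sigma)+r_0-b\zeta .
\]
Expand $I$ at $x(y^*-A\sigma)$. The terms linear in $\zeta$ cancel by the first equation in \eqref{eqn:saddle}, and we obtain
\begin{equation}\label{eqn:exp}
I(y)+\lambda\cdot S_t-t\psi(\lambda)=x\cE(\theta)+\theta\gamma\cdot u+O\big(\theta^2(|u|+|r|)+x^{\beta-2}(|u|^2+|\zeta|^2)\big).
\end{equation}
By the second equation,
\[
\zeta=(S_t-t\nabla\psi(\lambda))+(r_0-b\zeta)\nabla\psi(\lambda),
\]
so $|\zeta|\le2\tilde M+C\theta|r|+C$. Also, $|u|$, $|r|$, $|\zeta|$ and $\rho_\eps$ are at most $C\eps_1x$.

\smallskip\noindent(\emph{3rd Step: passage to the limit.})
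Condition on the walks, and consider the measure
\[
e^{x\cE(\theta)}e^{-\lambda\cdot S_t+t\psi_x(\lambda)}\prod_l\frac{F_{j_l}(dy_l)}{\chi_{j_l}(xy_l^*)}
\]
in the variable $U=\theta u$. By (A1) and \eqref{eqn:exp}, it converges on boxes to $\prod_l\gamma_le^{-\gamma_lU_l}dU$, in probability and uniformly for bounded $\theta r$.

Next we sum over the gaps. For every $\eps$, the increments of $t\mapsto r_0$ equal $(1+O(\eps))(t'-t)+O(\rho)$. Hence $\theta^k$ times the counting measure of $(T^\circ,t)$, written in the variable $\theta r$, converges in probability to Lebesgue measure. The domain is $\RR_+^{k-1}\times\RR$, or $\RR_+^k$ if $t^*=0$. The same estimate shows that at most $C(1/\theta+\rho)$ values of $t$ have $\theta r_0$ in a given unit interval. The remaining gaps contribute $x^{n-k}$ times the volume of a neighbourhood of $\cD$ in the upper bound. In the lower bound they contribute $x^{n-k}$ times the volume of a compact subset of its interior.

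By \eqref{eqn:sharp} and \eqref{eqn:exp}, the normalised contribution of the unit cube at $(U,\theta r)$ is at most $Ce^{-c(|U|+\theta|r|)}$ times the variable \eqref{eqn:ui}. So we may sum over the cubes and take expectations. The set $\{g_0=0\}$ is null, because $g_0$ increases at unit rate in the direction $(y^*,0,t^*)$. Let $x\to\infty$, then $\eps_1\to0$, then $\eps\to0$, and exhaust the interior of $\cD$. By \eqref{eqn:red} and its reverse, $P_\omega$ is asymptotic to
\begin{equation}\label{eqn:lim}
e^{-x\cE(\theta)}\prod_l\chi_{j_l}(xy_l^*)\;x^{n-k}\theta^{-k}\,\mathrm{Leb}(\cD)\int_{\{g_0(U,r)>0\}}\prod_l\gamma_le^{-\gamma_lU_l}\,dU\,dr .
\end{equation}
The same computation with $S\equiv0$ and $\lambda=0$ evaluates $\nu_\omega(x)$. It shows that $G_\omega(x)$ is asymptotic to \eqref{eqn:lim} with $\kappa x^\beta$ in place of $x\cE(\theta)$. Thus $P_\omega\sim G_\omega(x)e^{\Theta_\omega(x)}$.
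\end{proof}

For $f(z)=z_i$, properties (T1) and (T2) hold under one more condition.
\begin{itemize}
\item[(A4)] $\Delta$ lies in no proper subspace of $\RR^d$ of the form
\[
\mathrm{span}\{e_j:j\in S\}+\{w:h_E\cdot w\text{ is the same for all }E\in\cA\},
\]
where $S$ is a set of nodes and $\cA$ is a family of sets $E\not\ni i$.
\end{itemize}
Since $\Delta=R\mu-\alpha$, conditions (A3) and (A4) exclude only the release rates $\mu$ that lie on finitely many hyperplanes.

\begin{theorem}\label{thr:all}
Consider a stable fluid network with $v_j=e_j$ and a node $i$ for which the programme \eqref{eqn:prog} is feasible. Assume (A1), (A3) and (A4). Then, for every $\beta\in(0,1)$,
\[
\PP(Z_i>x)\sim\sum_\omega G_\omega(x)e^{\Theta_\omega(x)},
\]
where the sum is over the scenarios of Theorem \ref{thr:prog}. In \eqref{eqn:saddle}, $(y^*,t^*)$ is the corresponding solution of \eqref{eqn:prog}. If $t^*>0$, then $A$ and $b$ are linear maps, with $As$ supported on the support of $y^*$, such that
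\begin{equation}\label{eqn:Ab}
h_E\cdot s=h_E\cdot(As-(bs)\Delta),\qquad s\in\RR^d,
\end{equation}
for all constraints $E$ that are active at $(y^*,t^*)$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:T} verifies (T1) and (T2) with these maps. Now apply Lemma \ref{lem:tilt}.
\end{proof}

We finally return to the two-node network of \cite{FM}. Under stability at least one $\Delta_j$ is positive, and we number the nodes so that $\Delta_2>0$. Put $r_1=\Delta_1+p_{21}\Delta_2>0$ and $F_j^*(x)=\int_x^\infty\ol F_j(y)dy$, with $F_j^*(x/0)=0$.

\begin{corollary}\label{cor:two}
Let $d=2$, let both inputs be heavy, and let $(c_1,c_2)\ge0$ be nonzero. For every $\beta\in(0,1)$,
\[
\PP(c_1Z_1+c_2Z_2>x)\sim r_1^{-1}F_1^*(x/c_1)+B(x),
\]
where $B(x)$ is as follows.
\begin{itemize}
\item[(C0)] If $\Delta_1>0$, then $B(x)=(\Delta_2+p_{12}\Delta_1)^{-1}F_2^*(x/c_2)$.
\item[(C1)] If $\Delta_1<0$ and $c_1|\Delta_1|<c_2\Delta_2$, then $B(x)=c_2(c_2\Delta_2-c_1|\Delta_1|)^{-1}F_2^*(x/c_2)$.
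\item[(C2)] If $\Delta_1<0$ and $c_1|\Delta_1|>c_2\Delta_2$, then
\[
B(x)=\Big(\frac{p_{21}}{r_1}+\frac{c_2}{c_1|\Delta_1|-c_2\Delta_2}\Big)F_2^*(y^*x)\,e^{\Theta(x)}.
\]
Here $\Theta$ is given by \eqref{eqn:Theta} with $t^*=1/(c_1|\Delta_1|)$, $y^*=\Delta_2t^*$, $I(y)=a_2y^\beta$, $bs=s_1/|\Delta_1|$ and $As=s_2+\Delta_2s_1/|\Delta_1|$.
\end{itemize}
\end{corollary}
\begin{proof}
Condition (A3) holds in all three cases. Put $c_2'=c_2$ in (C0) and (C1), and $c_2'=1/y^*$ in (C2). The function $c_1z_1+c_2'z_2$ dominates $f$ and does not increase along the fluid model. Its value after a single batch is attained by $f$ at some time. Since $y^\beta$ is strictly subadditive, each scenario is a single batch, of size $1/c_1$ at node 1 or of size $1/c_2'$ at node 2.

Except for node 2 in case (C2), $f$ is strictly decreasing after the batch. So $t^*=0$, and $V(u)$ is $u^+$ times the stated coefficient. In the remaining case,
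\[
g(y,T)=\min\big(c_2y+(c_1|\Delta_1|-c_2\Delta_2)T,\ c_1(p_{21}y-r_1T)\big)
\]
near $(y^*,t^*)$, which again gives the stated coefficient. Property (T2) holds with equality, because $ye_2-\Delta t+s=(y+As)e_2-\Delta(t+bs)$.

Now apply Lemma \ref{lem:tilt}, and use $F^*_j(y^*x)\sim\ol F_j(y^*x)/(\gamma\theta)$. If one of the two batches is not optimal, its term is negligible and may be kept.
\end{proof}

\begin{remark}
Case (C0) agrees with Theorem 5.1 of \cite{FM}. In case (C2) we have $\kappa_{\omega,2}>0$. If the batch at node 2 is optimal, then $\PP(f(Z)>x)/G(x)$ does not tend to one for $\beta=1/2$, and its logarithm is of order $x^{2\beta-1}$ for $\beta>1/2$. So the threshold in Theorem \ref{thr:main}(a) and the order of the upper bound in (b) are sharp.

For $\beta\ge1/2$, some cases remain in which we have only Theorem \ref{thr:main}(b). These are the exceptional parameter values, general directions with $d\ge3$ when (T1) or (T2) fails, and the other networks satisfying (A2).
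\end{remark}

\appendix
\section*{Appendix}

\section{Analysis of the reflected fluid model}\label{app:fluid}

All principal submatrices of $R$ have nonnegative inverses. For $w\in\RR^d$ and a set $S$ of nodes, there is a least vector $Y\ge0$ with $(w+RY)_k\ge0$ for all $k\notin S$. We denote it by $\Upsilon^S(w)$. It vanishes on $S$, and among such vectors it is characterised by $Y_k(w+RY)_k=0$ for all $k$ (see \cite[Section 3.11]{CPS}). It is piecewise linear and homogeneous in $w$. Being a least element, it is also convex in $w$. Put $\Upsilon=\Upsilon^\emptyset$ and $\pi(w)=w+R\Upsilon(w)$.

\begin{lemma}\label{lem:shot}
Let $z\ge0$. The reflection of the path $z+w(t)$ is $\pi(z+w(t))$ in each of the following cases.

(a) $w(t)=-\Delta t$.

(b) (A3) holds, $w$ is Lipschitz, $w(0)=0$, and $|w'+\Delta|$ is uniformly small.
\end{lemma}
\begin{proof}
It is enough to show that $Y(t)=\Upsilon(z+w(t))$ is nondecreasing. In case (a), it is convex and nonnegative, and it vanishes at $0$.

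In case (b), let $E$ be the support of $Y(t)$. Then $Y_E(t)=-R_{EE}^{-1}(z+w(t))_E>0$, so $R_{EE}^{-1}w_E(t)<0$. By (A3), this forces $R_{EE}^{-1}\Delta_E>0$. For almost every $t$, we have $Y'=0$ off $E$, and $Y'_E=-R_{EE}^{-1}w_E'>0$.
\end{proof}

Fix a node $i$ and put $\Pi(w)=\min_{E\not\ni i}h_E\cdot w$. The row vector $h_ER$ vanishes on $E$, is positive at $i$, and is nonpositive elsewhere. So if $z=w+RY$, where $Y\ge0$, $Y_i=0$ and $z_k\ge0$ for $k\ne i$, then
\begin{equation}\label{eqn:h}
z_i\le h_E\cdot z=h_E\cdot w+(h_ER)\cdot Y\le h_E\cdot w .
\end{equation}
For $Y=\Upsilon^{\{i\}}(w)$, equality holds with the set $E(w)=\{k\ne i:z_k=0\}$. It follows that $\pi(w)_i=\Pi(w)^+$.

\begin{proof}[Proof of Theorem \ref{thr:prog}]
Take a configuration that ends at time $0$ with $Z_i(0)>0$, and let $\bar y\in\RR^d_+$ be the sum of its batches. Let $t\ge0$ be the least number with $Z_i((-t)-)=0$. We claim that
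\begin{equation}\label{eqn:sim}
Z_i(0)\le\Pi(\bar y-\Delta t).
\end{equation}
This is clear for $t=0$. For $t>0$, take $E=E(\bar y-\Delta t)$. Then $R_{EE}^{-1}(\bar y-\Delta t)_E\le0$, so $R_{EE}^{-1}\Delta_E\ge0$.

Between batches, put $o=-R_{EE}^{-1}Z_E'$. Let $k\in E$. If $Z_k>0$, then $Y_k'=0$, and so $o_k\ge(R_{EE}^{-1}\Delta_E)_k\ge0$. If $Z_k=0$, then $Z'_k=0$ almost everywhere, and so $o_k=\sum_{l\in E}p_{lk}o_l$. Hence $o\ge0$, and
\[
\frac{d}{ds}\sum_{k\in E}h_E(k)Z_k(s)=-\sum_{k\in E}p_{ki}o_k\le0 .
\]
Thus $h_E\cdot Z((-t)-)$ is at most $h_E$ applied to the sum of the batches before $-t$. Node $i$ is not pushed on $[-t,0]$, so \eqref{eqn:h} gives \eqref{eqn:sim}.

By \eqref{eqn:sim}, every configuration with $g\ge1$ gives a feasible point of \eqref{eqn:prog}. The cost of this point is no larger, and it is strictly smaller if some node receives two batches. Conversely, by Lemma \ref{lem:shot}(a), every feasible point $(y,t)$ is realised by simultaneous batches at time $-t$.
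\end{proof}

Under (A3), the inequality \eqref{eqn:sim} is strict if $t>0$ and a batch arrives before $-t$ at a node $j$ with $h_E(j)>0$. For $j=i$, that batch has left node $i$ by time $-t$. For $j\in E$, we have $R_{EE}^{-1}\Delta_E>0$. While $Z_j>0$, the vector $o$ is then positive along a path in $E$ from $j$ to $i$, so the derivative above is negative.

\begin{lemma}\label{lem:T}
Under the assumptions of Theorem \ref{thr:all}, every scenario satisfies (T1) and (T2), with $A$ and $b$ as in \eqref{eqn:Ab}.
\end{lemma}
\begin{proof}
We regard $y^*$ as a vector in $\RR^d$ with support $S=\{j_1,\dots,j_n\}$. The number $h_E\cdot\Delta$ is a positive multiple of the $i$th coordinate of $R_{E'E'}^{-1}\Delta_{E'}$, where $E'=E\cup\{i\}$. So it is nonzero by (A3). The concave function $t\mapsto\Pi(y^*-\Delta t)$ therefore attains its maximum, which is $1$, at a single point $t^*$. If $t^*=0$, then $y^*=e_i$ and $\cT_\omega=\{0\}$ by \eqref{eqn:sim}, and we are done. Let $t^*>0$, and put
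\[
w^*=y^*-\Delta t^*,\qquad \cA=\{E:h_E\cdot w^*=1\}.
\]

\emph{The maps $A$ and $b$.} The subspace in (A4) for these $S$ and $\cA$ contains $y^*$ and $w^*$. So it contains $\Delta$, and it must be $\RR^d$. It is spanned by $w^*$, the $e_j$ with $j\in S$, and the common kernel of the $h_E$ with $E\in\cA$. We may replace $w^*$ by $\Delta$ in this list. Hence $A$ and $b$ exist.

\emph{Optimal timings.} For $w$ near $w^*$ we have $E(w)\subset E(w^*)$, and $h_E$ increases with $E$. So $h_{E(w^*)}(j)>0$ for all $j\in S$, since otherwise $y^*_j$ could be reduced. Let $T\in\cT_\omega$. By \eqref{eqn:sim} and its strict form, the first batch arrives at time $-t^*$, and $Z_i$ and its left limits are positive on $(-t^*,0]$. Let
\[
B=\{i\}\cup\{l:(h_ER)_l<0\text{ for some }E\in\cA\}.
\]
By \eqref{eqn:h}, no node of $B$ is ever pushed.

Put $S_l=\{j_1,\dots,j_l\}$. Just after simultaneous batches at the nodes of $S_l$ enter an empty network, the pushing rate is $\Upsilon^{S_l}(-\Delta)$. Let $k$ be the least $l$ for which this rate vanishes on $B$. It exists, because the simultaneous timing is optimal. Then $T_1=\dots=T_{k-1}=0$ on $\cT_\omega$.

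\emph{The inequality in (T2).} By (A3), complementarity is strict for $\Upsilon^{S_k}(-\Delta)$. So $\Upsilon^{S_k}(w)$ vanishes on $B$ for all $w$ close to $-\Delta$ in direction. Also, $\Upsilon(z+w)\le\Upsilon^{S_k}(w)$ if $z\ge0$ and $z_j\ge C|w|$ on $S_k$. Hence there is $\eta>0$ such that, for data as in (T2),
\begin{equation}\label{eqn:nopush}
\text{no node of $B$ is pushed in a gap $l\ge k$ with }T_k+\dots+T_l\le\eta .
\end{equation}
At the end of any later gap, $Z_i>0$. This follows from the positivity along optimal timings, by continuity and compactness. So node $i$ is not pushed in any gap $l\ge k$.

The state just after the $k$th batch is $z=\sum_{l\le k}y_le_{j_l}+z^\circ$, where $z^\circ$ depends only on $T^\circ$. Put $U=y+z^\circ-\Delta t+s$, which is close to $w^*$. By \eqref{eqn:h} and \eqref{eqn:Ab},
\[
\tilde g(y,w)\le\Pi(U)=\min_{E\in\cA}h_E\cdot U=\hat g(y+As,T^\circ,t+bs).
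\]

\emph{Equality.} Suppose first that $T_k+\dots+T_{n-1}$ is small. By \eqref{eqn:nopush}, the total pushing $Y^\circ$ in the gaps $k,\dots,n-1$ vanishes on $B$, and it is small. Therefore
\[
\tilde g=\Pi(U+RY^\circ)=\min_{E\in\cA}h_E\cdot(U+RY^\circ)=\Pi(U).
\]

In general, let $\mathbf{x}=(z,y_{k+1},\dots,y_n,w_k,\dots,w_n)$. The cumulative pushings at the ends of the gaps $k,\dots,n$ form the least nondecreasing sequence that keeps the states nonnegative. So they are convex in $\mathbf x$. The set on which node $i$ is not pushed is therefore convex, and $\tilde g$ is concave on it. It follows that $\cT_\omega$ is convex. By the case just treated, it contains all timings with $T^\circ=0$, total length $t^*$ and small $T_k,\dots,T_{n-1}$. This proves (T1).

Let $T\in\cT_\omega$ correspond to an interior point of $\cD$, and denote its data by $\mathbf x(T)$. Write $T=pT^0+(1-p)T^1$, where $0<p<1$, both $T^0$ and $T^1$ lie in $\cT_\omega$, and $T^0_k,\dots,T^0_{n-1}$ are small and positive. Any $\mathbf x$ near $\mathbf x(T)$ equals $p\mathbf x^0+(1-p)\mathbf x(T^1)$ with $\mathbf x^0$ near $\mathbf x(T^0)$. The totals satisfy $U=pU^0+(1-p)w^*$. By concavity,
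\[
\tilde g(\mathbf x)\ge p\,\Pi(U^0)+(1-p)=\Pi(U),
\]
where the last equality uses $h_E\cdot w^*=1$ for $E\in\cA$. This proves (T2).
\end{proof}

\section{Random walks with Weibull-type steps}

The following estimates are of a standard kind; see \cite{BB}.

\begin{lemma}\label{lem:rw}
Let $\Sigma_n$ be a random walk in a Euclidean space with centred steps $\zeta$ such that $\EE e^{c_*|\zeta|^\beta}\le C_*$. The constants in (a) and (b) depend only on $c_*$, $C_*$, $\beta$, the dimension and, in (b), on $\eps>0$.

(a) $\PP(\max_{l\le n}|\Sigma_l|>u)\le Ce^{-cu^2/n}+Cne^{-cu^\beta}$.

(b) $\PP\big(\max_{l\le l'\le n}(|\Sigma_{l'}-\Sigma_l|-\eps(l'-l))>u\big)\le Cn^3e^{-cu^\beta}$.

(c) Let $\xi'$ be as in Section \ref{sect:tools}, and let $M'$ be the maximal norm of the partial sums of $\xi'-\EE\xi$ over $n\le N$ steps. For large $x$ and $0\le\lambda\le c(\delta x)^{\beta-1}$,
\[
\EE(|\xi'|^pe^{\lambda|\xi'|})\le C_p\quad(p\ge0),\qquad \EE e^{\lambda M'}\le Ce^{C\lambda^2n}.
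\]
The constants do not depend on $\delta$ or $H$. Each moment of $\xi'$ differs from that of $\xi$ by $o(x^{-p})$ for every $p$.
\end{lemma}
\begin{proof}
If $|\zeta|\le u$ and $0\le\lambda\le c_*u^{\beta-1}/2$, then $\lambda|\zeta|\le c_*|\zeta|^\beta/2$. So the steps truncated at level $u$ have a moment generating function with bounded derivatives in this range. After centring, it is at most $e^{C\lambda^2}$. Doob's inequality, applied to each coordinate with both signs, gives the bound $Ce^{C\lambda^2n}$ for the exponential moment of the maximum.

The same argument proves (c), since $J$ is truncated at $\delta x$ and $\tau$ has an exponential moment. The claim on moments follows from (A1).

For (a), some step exceeds $u$ with probability at most $Cne^{-cu^\beta}$. Truncation shifts the mean of the walk by at most a quantity of the same form, and the bound is trivial if this shift exceeds $u/2$. Now use Chebyshev's inequality with $\lambda=c\min(u^{\beta-1},u/n)$. For (b), apply (a) to each pair $l<l'$ at level $u+\eps(l'-l)$.
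\end{proof}

\end{document}
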